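# A short proof of Tao's theorem on bad intervals, with a stronger error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interval of consecutive positive integers is *bad* if its product is divisible by the square of its largest prime factor. Tao proved the conjecture of Erdős and Graham that almost all integers lying in a bad interval are themselves divisible by the square of their largest prime factor. We give a short proof. It uses no Dirichlet characters and no results on primes in short intervals, and its only sieve input is the classical large sieve. It also improves Tao's relative error term from $(\log x)^{-1+o(1)}$ to $\exp\big(-(\sqrt3-\sqrt2+o(1))\sqrt{\log x\log\log x}\big)$.

## 1. Introduction

Let $N\ge0$ and $H\ge1$. The interval $\{N+1,\dots,N+H\}$ is **bad** if $(N+1)\cdots(N+H)$ is divisible by the square of its largest prime factor. By convention, $\{1\}$ is not bad. We count three kinds of integers $n\le x$:

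- $\mathcal B(x)$ counts those lying in a bad interval;
- $\mathcal B^1(x)$ counts those divisible by the square of their largest prime factor;
- $E(x)$ counts those lying in a bad interval of length $H\ge2$.

Thus $0\le \mathcal B(x)-\mathcal B^1(x)\le E(x)$. Put
$$z=\exp\sqrt{\tfrac12\log x\log\log x}.$$
This grows faster than any power of $\log x$, and $z=x^{o(1)}$.

### Previous results

It is known that
$$\mathcal B^1(x)=x\,z^{-2+o(1)};\tag{1}$$
see [10, Lemma 1.6], where a sharper form is quoted from Ivić. We include a proof in Section 4.

Erdős and Graham [3] showed that $\mathcal B(x)=o(x)$. They conjectured [4, p. 73] that $\mathcal B(x)\sim\mathcal B^1(x)$, which is Erdős Problem 380. Luca, Saradha and Shorey [7] proved that $\mathcal B(x)\ll x\exp(-c(\log x)^{1/4}(\log\log x)^{3/4})$ for some $c>0$. Tao [10, Theorem 1.7] settled the conjecture by proving
$$\mathcal B(x)-\mathcal B^1(x)\ll \frac{\mathcal B^1(x)}{(\log x)^{1-o(1)}}.\tag{2}$$
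To my knowledge, his is the only previous proof and (2) is the best previous bound. The theorems of [10] on very bad and type $F_3$ intervals are independent of (2) and are not treated here.

### The result

**Theorem.** *As $x\to\infty$,*
$$E(x)\le x\,z^{-\sqrt6+o(1)}.\tag{3}$$
*Consequently*
$$\mathcal B(x)-\mathcal B^1(x)\le\frac{\mathcal B^1(x)}{z^{\sqrt6-2+o(1)}},\qquad\text{and}\qquad \mathcal B(x)\sim\mathcal B^1(x)=x\,z^{-2+o(1)}.$$

This contains (2), with any fixed power of $\log x$ in the denominator.

### What is simpler

An integer is *$y$-smooth* if it has no prime factor larger than $y$. As in [10], we start from the fact that a bad interval consists of $p$-smooth numbers, one of which has the form $p^2m$. We then make two changes.

**Long intervals.** Tao applies the large sieve to $m$, separately for each $p$. This loses strength when $p$ is large, and he needs the Guth–Maynard zero-density estimate to treat the longest intervals. We instead sieve the elements of the interval themselves, which range up to $x$ whatever $p$ is. One short lemma (Lemma 2) then covers all long intervals.

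**Short intervals.** Here one must show that $p^2m\pm1$ is rarely $p$-smooth. Tao extracts $1000$ prime factors from $m$ and estimates second and fiftieth moments. He controls exceptional characters using the Burgess bound, the Bombieri–Halász–Montgomery inequality and the fundamental lemma of the sieve.

We write $m=ab$, with $a$ bounded by a fixed power of $p$, and *forget that $a$ is smooth*. This costs only a factor $z^{o(1)}$. Since $a$ now runs over an interval, one variance computation with the Chinese remainder theorem suffices (Lemma 3). It saves a power of $z$, so the fine comparison with $\mathcal B^1(x)$ made in [10] is also unnecessary.

**Credit.** Detecting a smooth number through a smooth divisor of prescribed size is a standard device. De la Bretèche and Drappeau [1] used it to bound smooth values of pairs of linear forms, and Pascadi [9] sharpened their exponent. Our Proposition 4 is a weak form of [1, Théorème 4.1]. That theorem rests on deep equidistribution results for smooth numbers, and we do not use it: the point here is an elementary proof of the weak form. Lemma 3 is a simple instance of Linnik's dispersion method [6], and resembles the classical overlap estimates of metric Diophantine approximation.

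### Notation and quoted results

The letters $p,\ell$ denote primes, $\tau$ is the divisor function, and $\Psi(T,y)$ counts the $y$-smooth positive integers up to $T$. Throughout, $x$ is large.

We use Bertrand's postulate, Chebyshev's bound $\pi(2y)-\pi(y)\gg y/\log y$, Mertens' estimates, and the following three classical results.

- **Sylvester–Schur.** If $N\ge H\ge1$, then $(N+1)\cdots(N+H)$ has a prime factor larger than $H$.

- **The large sieve** (Montgomery [8]; see [5, Theorem 7.14]). Let $R\ge1$. If a set of integers in $[1,x]$ omits $\omega(\ell)<\ell$ residue classes modulo each prime $\ell\le R$, then it has $O((x+R^2)/G)$ elements, where
$$G=\sum_{d\le R}\mu(d)^2\prod_{\ell\mid d}\frac{\omega(\ell)}{\ell-\omega(\ell)}.$$

- **Canfield–Erdős–Pomerance** [2]. If $u=\log T/\log y\to\infty$ and $y\ge(\log T)^2$, then $\Psi(T,y)=Tu^{-(1+o(1))u}$. This is needed only for the lower bound in (1).

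## 2. Three lemmas

The first lemma is Rankin's standard bound.

**Lemma 1.** *Let $y=z^\alpha$ with $1/3\le\alpha\le6$. Put $\eta=\log\log x/(2\log y)$, so that $\eta=o(1)$ and $x^\eta=z^{1/\alpha}$. Uniformly in $\alpha$ and in $T\ge1$,*
$$\Psi(T,y)\le T^{1-\eta}z^{o(1)},\qquad \sum_{\substack{n>T\\ n\ y\text{-smooth}}}\frac1n\le T^{-\eta}z^{o(1)}.$$

*Proof.* The two quantities are at most $KT^{1-\eta}$ and $KT^{-\eta}$, where
$$K=\sum_{n\ y\text{-smooth}}n^{\eta-1}=\prod_{\ell\le y}(1-\ell^{\eta-1})^{-1}.$$
Since $y^\eta=\sqrt{\log x}$, convexity gives $\ell^\eta\le1+\sqrt{\log x}\,\log\ell/\log y$ for $\ell\le y$. By Mertens' estimates,
$$\log K\ll\sum_{\ell\le y}\frac1\ell+\frac{\sqrt{\log x}}{\log y}\sum_{\ell\le y}\frac{\log\ell}{\ell}\ll\sqrt{\log x}=o(\log z).\qquad\square$$

**Lemma 2.** *Fix an integer $k\ge1$. Let $y$ be large in terms of $k$, and let $2\le L\le y$. The number of $n\le x$ lying in a run of at least $L$ consecutive $y$-smooth integers is*
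$$\ll_k (x+y^{2k})\Big(\frac{\log y}{L}\Big)^k.$$

*Proof.* Put $h=\lfloor L/2\rfloor$. For each such $n$, either $n,n+1,\dots,n+h-1$ or $n,n-1,\dots,n-h+1$ are all $y$-smooth. In each of these two cases, $n$ avoids $h$ fixed residue classes modulo every prime $\ell\in(y,2y]$. Apply the large sieve with $R=(2y)^k$. Keeping only those $d$ that are products of $k$ such primes, we get
$$G\ge\binom{\pi(2y)-\pi(y)}{k}\Big(\frac h{2y}\Big)^k\gg_k\Big(\frac L{\log y}\Big)^k.\qquad\square$$

The next lemma is the heart of the proof.

**Lemma 3.** *Let $A,B,Q\ge1$ and let $c$ be an integer. Let $\mathcal S$ be any set of integers in $[1,B]$, and let $\mathcal Q$ be any set of integers in $[1,Q]$ that are coprime to $c$. The number of integer triples $(a,b,q)$ with*
$$1\le a\le A,\qquad b\in\mathcal S,\qquad q\in\mathcal Q,\qquad cab\equiv1\pmod q$$
*is at most*
$$A\,|\mathcal S|\sum_{q\in\mathcal Q}\frac1q\;+\;2AB\left(\frac{(1+\log Q)^3}{\sqrt A}+\frac Q{\sqrt B}\right).$$

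*Proof.* For $q\in\mathcal Q$ and a residue $r$ modulo $q$, put
$$D_q(r)=\mathbf 1_{(r,q)=1}\Big(\#\{1\le a\le A:\ a\equiv r\ (\mathrm{mod}\ q)\}-\frac Aq\Big).$$
For every $g\mid q$ and every integer $s$ we have
$$\sum_{r\bmod q}|D_q(r)|\le2A,\qquad\quad \Big|\sum_{\substack{r\bmod q\\ r\equiv s\ (\mathrm{mod}\ g)}}D_q(r)\Big|\le\tau(q).\tag{4}$$
The first bound is the triangle inequality. For the second, insert $\mathbf 1_{(r,q)=1}=\sum_{d\mid q,\ d\mid r}\mu(d)$. For each $d\mid q$, the conditions $d\mid r$ and $r\equiv s\pmod g$ are either inconsistent or define one class modulo $t=\operatorname{lcm}(d,g)$, which divides $q$. In the latter case the contribution of $d$ is
$$\mu(d)\Big(\#\{1\le a\le A:\ a\text{ lies in this class}\}-\frac At\Big),$$
which has absolute value at most $1$. This proves (4).

Put $\Delta_q(b)=D_q\big((cb)^{-1}\bmod q\big)$ if $(b,q)=1$, and $\Delta_q(b)=0$ otherwise. For given $b$ and $q$, the number of admissible $a$ is $A/q+\Delta_q(b)$ if $(b,q)=1$, and is $0$ otherwise. By Cauchy–Schwarz, the number of triples is therefore at most
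$$A\,|\mathcal S|\sum_{q\in\mathcal Q}\frac1q+\sqrt{BV},\tag{5}$$
where
$$V=\sum_{1\le b\le B}\Big(\sum_{q\in\mathcal Q}\Delta_q(b)\Big)^2=\sum_{q,q'\in\mathcal Q}\ \sum_{1\le b\le B}\Delta_q(b)\Delta_{q'}(b).$$

Fix $q,q'$, with greatest common divisor $g$ and least common multiple $M$. The product $\Delta_q(b)\Delta_{q'}(b)$ has period $M$ and vanishes unless $(b,M)=1$. As $b$ runs over the units modulo $M$, so does $(cb)^{-1}$. By the Chinese remainder theorem, its reductions $r\bmod q$ and $r'\bmod q'$ run exactly once over the pairs of units with $r\equiv r'\pmod g$. Hence (4) gives
$$\sum_{b\bmod M}\Delta_q(b)\Delta_{q'}(b)=\sum_{r'\bmod q'}D_{q'}(r')\sum_{\substack{r\bmod q\\ r\equiv r'\ (\mathrm{mod}\ g)}}D_q(r)\le2A\,\tau(q),$$
and also
$$\sum_{b\bmod M}|\Delta_q(b)\Delta_{q'}(b)|\le\sum_{r\bmod q}|D_q(r)|\sum_{r'\bmod q'}|D_{q'}(r')|\le4A^2.$$
The range $1\le b\le B$ consists of at most $B/M$ complete periods and one incomplete period. Thus
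$$V\le2AB\sum_{q,q'\le Q}\frac{\tau(q)}{\operatorname{lcm}(q,q')}+4A^2Q^2.$$
Write $q=gv$ and $q'=gv'$. Since $\sum_{n\le Q}\tau(n)/n\le(1+\log Q)^2$, the last sum is at most
$$\sum_{g,v,v'\le Q}\frac{\tau(g)\tau(v)}{gvv'}\le(1+\log Q)^5.$$
Substituting into (5) proves the lemma. $\square$

## 3. Smooth neighbours of $p^2m$

**Proposition 4.** *Let $p=z^\alpha$ be a prime with $1/3\le\alpha\le6$, and put $X=2x/p^2$. For either choice of sign, the number of $m\le X$ such that $m$ and $p^2m\pm1$ are both $p$-smooth is at most*
$$X\,z^{-3/(2\alpha)+o(1)},$$
*uniformly in $p$.*

*Proof.* Since $3/(2\alpha)<5$, any contribution of size $Xz^{-5+o(1)}$ is acceptable. In particular, we may assume that $m>X/z^5\ge x/z^{17}$.

Put $Q=\sqrt x/z^{20}$, and let $\mathcal Q$ be the set of $p$-smooth integers in $(Q/p,Q]$ that are coprime to $p$.

A $p$-smooth integer exceeding $T\ge1$ has a divisor in $(T,pT]$: multiply its prime factors together, one at a time, until the product exceeds $T$. Hence $p^2m\pm1$ has a divisor $q\in\mathcal Q$. Likewise, $m=ab$ with $z^{10}<a\le z^{16}$. With $c=\mp p^2$, we have
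$$cab\equiv1\pmod q.$$

Let $A$ be the power of two with $a\le A<2a$, and put $B=2X/A$. Then $b$ is a $p$-smooth integer in $[1,B]$, and
$$A\ge z^{10},\qquad B\ge x/z^{28},\qquad AB=2X.$$
There are only $O(\log x)=z^{o(1)}$ possible values of $A$, so we may fix one. The triple $(a,b,q)$ determines $m$. We count these triples by Lemma 3, with $\mathcal S$ the set of $p$-smooth integers in $[1,B]$.

The second term in Lemma 3 is at most $Xz^{-5+o(1)}$, because $\sqrt A\ge z^5$ and $Q/\sqrt B\le z^{-6}$.

By Lemma 1 with $y=p$, the first term is at most
$$A\,B^{1-\eta}(Q/p)^{-\eta}z^{o(1)}=X\,(BQ/p)^{-\eta}z^{o(1)}.$$
Here $BQ/p\ge x^{3/2}z^{-54}$, while $x^\eta=z^{1/\alpha}$ and $\eta=o(1)$. So this term is at most $Xz^{-3/(2\alpha)+o(1)}$. $\square$

## 4. Proof of the theorem

### Proof of (3)

Let $I=\{N+1,\dots,N+H\}$ be a bad interval with $H\ge2$ that meets $[1,x]$. Let $p$ be the largest prime factor of its product.

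We have $H\le N$. Otherwise, by Bertrand's postulate, the largest prime up to $N+H$ would exceed $(N+H)/2>N$. It would then equal $p$ and divide the product only once.

It follows that $I\subset[1,2x]$, and that $p>H$ by the Sylvester–Schur theorem. So $p$ divides just one element of $I$, and that element has the form $p^2m$. In particular $p\le\sqrt{2x}$. All elements of $I$ are $p$-smooth, and so is $m$.

Fix $0<\varepsilon<1$. Every such $I$ falls into one of the following five cases. In each case we count the integers $n\le x$ covered by the intervals in question.

**Case 1: $H>z^3$.** Lemma 2 with $y=\sqrt{2x}$, $L=z^3$ and $k=1$ gives $O(xz^{-3}\log x)$ integers.

**Case 2: $H\le z^3$ and $p>z^6$.** The element $p^2m$ takes at most $\sum_{p>z^6}2x/p^2\ll xz^{-6}$ values, and $n$ lies within $z^3$ of it. This gives $O(xz^{-3})$ integers.

**Case 3: $H>z^\varepsilon$ and $p\le z^6$.** Apply Lemma 2 with $y=z^6$, $L=z^\varepsilon$ and $k=\lceil3/\varepsilon\rceil$. Since $y^{2k}\le x$ for large $x$, this gives at most $xz^{-3+o(1)}$ integers.

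**Case 4: $p\le z^{1/3}$.** By Lemma 1 there are at most $\Psi(x,z^{1/3})\le xz^{-3+o(1)}$ integers.

**Case 5: $H\le z^\varepsilon$ and $z^{1/3}<p\le z^6$.** Since $H\ge2$, one of $p^2m\pm1$ lies in $I$ and is therefore $p$-smooth. Write $p=z^\alpha$. By Proposition 4, the number of possible $m$ is at most
$$\frac{x}{p^2}\,z^{-3/(2\alpha)+o(1)}=\frac xp\,z^{-\alpha-3/(2\alpha)+o(1)}\le\frac xp\,z^{-\sqrt6+o(1)},$$
where the last step is the AM–GM inequality. Now $\sum_{p\le z^6}1/p=z^{o(1)}$, and $n$ lies within $z^\varepsilon$ of $p^2m$. This gives at most $xz^{-\sqrt6+\varepsilon+o(1)}$ integers.

Since $\sqrt6<3$ and $\varepsilon$ is arbitrary, (3) follows.

### Proof of (1)

The integers counted by $\mathcal B^1(x)$ are uniquely of the form $p^2m$ with $m$ being $p$-smooth.

As in Cases 2 and 4, those with $p>z^6$ or $p\le z^{1/3}$ number at most $xz^{-3+o(1)}$. For every other prime $p=z^\alpha$, Lemma 1 gives
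$$\Psi(x/p^2,p)\le\frac xp\,z^{-\alpha-1/\alpha+o(1)}\le\frac xp\,z^{-2+o(1)}.$$
Summing over $p$ gives the upper bound.

For the lower bound, take $p\in(z,2z]$ and any $z$-smooth $m\le T=x/(4z^2)$. The ratio $u=\log T/\log z$ satisfies $u\log u\sim\log z$. So the Canfield–Erdős–Pomerance estimate gives
$$\mathcal B^1(x)\ge\big(\pi(2z)-\pi(z)\big)\,\Psi(T,z)\ge z^{1+o(1)}\cdot Tz^{-1+o(1)}=x\,z^{-2+o(1)}.$$

The remaining assertions of the theorem follow from (1), (3) and $0\le\mathcal B(x)-\mathcal B^1(x)\le E(x)$. $\blacksquare$
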